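\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HF}{\mathbf{HF}^{-}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Spinc}{\mathrm{Spin}^{c}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The perturbed surgery formula for two-bridge links]{A short proof of the perturbed surgery formula for two-bridge links}
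\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's theorem that, for a two-bridge link, the polygon counts in the Manolescu--Ozsv\'ath link surgery formula can be replaced by arbitrary homogeneous $\F[[U_1]]$-linear quasi-isomorphisms and homotopies. We change the maps for one link component at a time. Each change alters a mapping cone by a homotopy, so the required isomorphism is a product of two triangular involutions. We also write down one choice of the maps in closed form.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and earlier work.}

The link surgery formula of Manolescu and Ozsv\'ath \cite{MO} computes the completed Heegaard Floer homology $\HF$ of an integer surgery on a link. Its chain groups are the generalized Floer complexes $A^-_s$. Its differential involves inclusion maps, which are explicit, and destabilization maps, which count holomorphic polygons and are usually hard to find. In \cite{Liu}, Liu showed that for two-bridge links one need not find them: any maps with the same formal properties give the same answer.

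For a knot in an L-space, the corresponding principle says that the flip map in the mapping cone of Ozsv\'ath and Szab\'o \cite{OS} is unique up to homotopy; see Hedden and Levine \cite[Lemma 2.18]{HL}. In \cite{Liu2}, Liu applied the rigidity results of \cite{Liu} to two-component L-space links, and the resulting model has been used, for example, in \cite{GLM,SZ}. In \cite{CZZ}, Chen, Zemke and Zhou studied the surgery bimodules of these links by Koszul duality. These later models assume that every $A^-_s$ has homology $\F[[U]]$, which a two-bridge link need not satisfy. For general two-bridge links, the only proof we know is the original one.

That proof \cite[Sections 5.1--5.4]{Liu} has three stages. A universal coefficient sequence first shows that the individual maps are unique up to homotopy. A double induction then gives a criterion for two hyperboxes of chain complexes to be isomorphic. Finally, the maps are replaced edge by edge in four families of rectangles, and the resulting isomorphisms are carried through the compression and twisted gluing that produce the surgery complex.

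\subsection{The idea of the proof.}

We work directly with the assembled surgery complex, and write it in the shape of the surgery complex of a knot:
\[
\cone\bigl(v_+ + T v_-\colon K_0\to K_+\bigr).
\]
The complexes $K_0,K_\pm$ and the maps $v_\pm\colon K_0\to K_\pm$ depend only on the choices made for the second component. All the remaining choices are collected in one chain map $T\colon K_-\to K_+$. Since $K_-$ and $K_+$ are built from Floer complexes of the unknot, the homotopy class of $T$ does not depend on these choices. They can therefore be changed all at once. By symmetry the same holds with the components exchanged, and two such changes lead from any set of choices to any other. No isomorphisms of hyperboxes occur, so nothing has to be checked against compression or gluing.

The ingredients have the following sources. Lemma \ref{lem:rigid} is a version of \cite[Proposition 5.5]{Liu}, which we prove by the standard splitting of a free complex. The idea of working over $\F[[U_1]]$ is Manolescu's; see \cite[Remark 5.14]{Liu}. It is standard that a square of complexes is a mapping cone and that homotopic maps have isomorphic cones, and both facts appear in \cite{Liu}. The components of a link are also treated separately in Zemke's bordered form of the surgery formula \cite{Zem}. What we add is the use of the factor $T$ to compare two sets of choices in two steps.

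\subsection{Main result and organization.}

All coefficients are in $\F=\Z/2\Z$.

\begin{thm}[Liu, {\cite[Theorems 1.1 and 5.13]{Liu}}]\label{thm:main}
Let $L$ be an oriented two-bridge link with an integer framing $\Lambda$. Fix a basic Heegaard diagram of $L$ and a primitive system of hyperboxes induced by it. Form a perturbed surgery complex from any $\F[[U_1]]$-linear quasi-isomorphisms on the edges and any $\F[[U_1]]$-linear homotopies on the diagonals, as in Definitions \ref{def:datum} and \ref{def:complex}.

Then this complex is isomorphic over $\F[[U_1]]$ to the Manolescu--Ozsv\'ath complex. If $U_2$ is made to act as $U_1$, its homology is isomorphic to $\HF(S^3_\Lambda(L))$ over $\F[[U_1,U_2]]$. These isomorphisms respect the $\Spinc$ decomposition and the gradings, including the absolute gradings.
\end{thm}

\begin{cor}[{\cite[Corollary 1.2]{Liu}}]\label{cor:main}
The complexes $A^-_s$ of a two-bridge link, with their inclusion maps, determine $\HF$ of every integer surgery on the link.
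\end{cor}

In Section 2, we define the complexes and state the two results that we take from \cite{MO}, namely the invariance of $H_*(A^-_s)$ and the link surgery theorem. From \cite{Liu} we take only definitions. In Section 3, we prove Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Generalized Floer complexes and surgery complexes}

In this section, we fix notation and write out the differential of a perturbed surgery complex. Let $L=L_1\cup L_2$ be an oriented two-bridge link with linking number $\ell$. Its framing is given by two vectors $\Lambda_1=(\lambda_1,\ell)$ and $\Lambda_2=(\ell,\lambda_2)$. Put
\[
R=\F[[U_1]],\qquad S=\F[[U_1,U_2]],\qquad \mathbb{H}=(\ell/2+\Z)^2 .
\]
All maps between complexes are $R$-linear, and we write $df=\partial f+f\partial$.

\subsection{Generalized Floer complexes and inclusion maps.}

Fix a Heegaard diagram of $L$ which is basic in the sense of \cite{Liu}: it is admissible, and its only basepoints are $w_1,z_1,w_2,z_2$. Each intersection point $\x$ has a Maslov grading $M(\x)\in\Z$ and Alexander gradings $A_i(\x)\in\ell/2+\Z$. Given $s_1,s_2\in(\ell/2+\Z)\cup\{\pm\infty\}$, define the integers
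\[
e_i(\x)=\begin{cases}\max\{A_i(\x)-s_i,0\}, & s_i\neq-\infty,\\ A_i(\x)-\ell/2, & s_i=-\infty.\end{cases}
\]
The \emph{generalized Floer complex} $A^-_{s_1,s_2}$ is the free $S$-module on the intersection points. Its differential counts holomorphic disks of index one from $\x$ to $\y$, with $U_i$ raised to the power $n_{w_i}+e_i(\x)-e_i(\y)$. This exponent is $n_{w_i}$ for $s_i=+\infty$ and $n_{z_i}$ for $s_i=-\infty$.

Give $\x$ the degree $M(\x)-2e_1(\x)-2e_2(\x)$, and give $U_i$ the degree $-2$. Then $\partial$ has degree $-1$. Because we use power series, the complex is the direct product of its graded pieces. A map is \emph{homogeneous of degree $n$} if it is a product of maps from the pieces of degree $k$ to the pieces of degree $k+n$.

\begin{defn}[Inclusion maps]
For finite $s_1$ and for finite $s_2$, respectively, define
\begin{align*}
a_\pm&\colon A^-_{s_1,s_2}\to A^-_{\pm\infty,s_2}, & a_\pm(\x)&=U_1^{\max\{\pm(A_1(\x)-s_1),0\}}\,\x,\\
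b_\pm&\colon A^-_{s_1,s_2}\to A^-_{s_1,\pm\infty}, & b_\pm(\x)&=U_2^{\max\{\pm(A_2(\x)-s_2),0\}}\,\x.
\end{align*}
\end{defn}

These are $S$-linear chain maps, and each $a$ commutes with each $b$. The maps $a_+,b_+,a_-,b_-$ have degrees $0$, $0$, $\ell-2s_1$, $\ell-2s_2$, all of which are even.

We call $A^-_{s_1,s_2}$ an \emph{outer complex} if at least one of $s_1,s_2$ is infinite.

\begin{fact}\label{fact:outer}
The homology of every outer complex is isomorphic to $S/(U_1+U_2)\cong R$, with a homogeneous generator.
\end{fact}

Indeed, setting $s_i=\pm\infty$ erases one basepoint of $L_i$. What remains is a generalized Floer complex of the other component, on a diagram with one free basepoint. By the invariance results of \cite[Section 3]{MO}, all the variables act alike on the homology of such a complex, and this relatively graded $\F[[U]]$-module depends neither on the diagram nor on the number of free basepoints. Both components of $L$ are unknots, and the unknot has a diagram with a single generator.

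\subsection{Perturbed surgery complexes.}

\begin{defn}[Surgery datum]\label{def:datum}
A \emph{surgery datum} $\delta=(X,P_\pm;\,Y,Q_\pm;\,Z)$ consists of
\begin{itemize}
\item homogeneous quasi-isomorphisms, for all finite or infinite $s_1,s_2$,
\[
X\colon A^-_{-\infty,s_2}\to A^-_{+\infty,s_2+\ell},\qquad Y\colon A^-_{s_1,-\infty}\to A^-_{s_1+\ell,+\infty};
\]
\item homotopies, for all finite $s_1,s_2$,
\[
P_\pm\colon A^-_{-\infty,s_2}\to A^-_{+\infty,\pm\infty},\quad
Q_\pm\colon A^-_{s_1,-\infty}\to A^-_{\pm\infty,+\infty},\quad
Z\colon A^-_{-\infty,-\infty}\to A^-_{+\infty,+\infty}.
\]
\end{itemize}
They are required to satisfy
\begin{equation}\label{eq:relations}
dP_\pm=b_\pm X+Xb_\pm,\qquad dQ_\pm=a_\pm Y+Ya_\pm,\qquad dZ=XY+YX,
\end{equation}
and each homotopy has degree one more than the two composites that it connects.
\end{defn}

These are the choices made in \cite[Section 5.3]{Liu}. The notation there is
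\[
X=\tilde D^{-L_1},\quad Y=\tilde D^{-L_2},\quad P_\pm=\tilde F^{-L_1\cup\pm L_2}_{-\infty,s_2},\quad Q_\pm=\tilde F^{\pm L_1\cup-L_2}_{s_1,-\infty},\quad Z=\tilde D^{-L_1\cup-L_2}_{-\infty,-\infty},
\]
and there too the maps are maps of graded complexes; see \cite[Sections 5.1, 5.2 and 6.3]{Liu}.

For $\varepsilon,\eta\in\{-,0,+\}$, set
\[
C_{\varepsilon\eta}=\prod_{s\in\mathbb{H}}A^-_{s_1^{\varepsilon},\,s_2^{\eta}},\qquad\text{where } t^{0}=t\text{ and } t^{\pm}=\pm\infty .
\]
The maps above act factor by factor on these products, with the following effect on the index $s$. The maps $a_\pm,b_\pm$ preserve it, $X$ and $P_\pm$ add $\Lambda_1$, $Y$ and $Q_\pm$ add $\Lambda_2$, and $Z$ adds $\Lambda_1+\Lambda_2$. The relations \eqref{eq:relations} continue to hold on the products.

\begin{defn}[Perturbed surgery complex]\label{def:complex}
The complex $\cC(\delta)$ is the module $C_{00}\oplus C_{0+}\oplus C_{+0}\oplus C_{++}$ with the differential $\cD=\partial+\Phi_1+\Phi_2+\Phi_{12}$, where
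\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_1&=a_++Xa_- &&\colon C_{0\eta}\to C_{+\eta},\\
\Phi_2&=b_++Yb_- &&\colon C_{\varepsilon0}\to C_{\varepsilon+},\\
\Phi_{12}&=P_+a_-+Q_+b_-+(YP_-a_-+XQ_-b_-+Za_-b_-) &&\colon C_{00}\to C_{++}.
\end{aligned}
\end{equation}
We call $a_+$, $Xa_-$, $b_+$ and $Yb_-$ its \emph{edge maps}.
\end{defn}

This is \cite[Definition 5.7]{Liu} written out. The shifts of the index are the twisted gluing used there. The expression in parentheses is the diagonal of the compression of the rectangle
\[
\xymatrix@C=3.5pc@R=2pc{
A^-_{s_1,s_2}\ar[r]^{b_-}\ar[d]_{a_-} & A^-_{s_1,-\infty}\ar[r]^{Y}\ar[d]_{a_-}\ar[dr]|-{Q_-} & A^-_{s_1+\ell,+\infty}\ar[d]^{a_-}\\
A^-_{-\infty,s_2}\ar[r]^{b_-}\ar[d]_{X}\ar[dr]|-{P_-} & A^-_{-\infty,-\infty}\ar[r]^{Y}\ar[d]_{X}\ar[dr]|-{Z} & A^-_{-\infty,+\infty}\ar[d]^{X}\\
A^-_{+\infty,s_2+\ell}\ar[r]_{b_-} & A^-_{+\infty,-\infty}\ar[r]_{Y} & A^-_{+\infty,+\infty}
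}
\]
for the orientation $-L_1\cup-L_2$; the upper left square commutes and contributes no homotopy. The orientations $-L_1\cup+L_2$, $+L_1\cup-L_2$ and $+L_1\cup+L_2$ contribute the diagonals $P_+a_-$, $Q_+b_-$ and $0$.

\subsection{The link surgery theorem.}

A primitive system \cite[Section 4.3]{Liu} is a particular complete system of hyperboxes, in which the hyperboxes for positively oriented components are trivial. We need only the form of its output. Its destabilization maps are homogeneous and commute with the inclusion maps, and they make up a surgery datum
\[
\delta_0=(D^{-L_1},0;\ D^{-L_2},0;\ D^{-L_1\cup-L_2})
\]
of $S$-linear maps. The Manolescu--Ozsv\'ath complex of the system is $\cC(\delta_0)$.

\begin{thm}[Manolescu--Ozsv\'ath, {\cite[Theorem 1.1 and Section 9]{MO}}]\label{thm:MO}
The variables $U_1$ and $U_2$ act alike on $H_*(\cC(\delta_0))$, and there is an isomorphism of $\F[[U]]$-modules
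\[
H_*(\cC(\delta_0))\cong\HF(S^3_\Lambda(L)).
\]
The $\Spinc$ structures correspond to the classes of the index $s$ in $\mathbb{H}/\langle\Lambda_1,\Lambda_2\rangle$. The grading on $\HF$ is induced by a grading on $\cC(\delta_0)$ in which every term of $\cD$ has degree $-1$, and which is obtained by adding a constant to the degree on each factor.
\end{thm}

We call this the \emph{total grading}. It is a relative cyclic grading in a non-torsion $\Spinc$ structure. In a torsion $\Spinc$ structure, we normalize it to give the absolute $\mathbb{Q}$-grading. All the complexes $\cC(\delta)$ have the same underlying module, so they all carry this decomposition and this grading.

\section{Comparing perturbed surgery complexes}

In this section, we prove a rigidity lemma for outer complexes, rewrite $\cC(\delta)$ as a mapping cone, and compare the cones given by two surgery data.

\subsection{A rigidity lemma.}

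\begin{lem}\label{lem:rigid}
Let $A$ and $B$ be outer complexes.
\begin{enumerate}
\item Any two homogeneous quasi-isomorphisms $A\to B$ have the same even degree and are homotopic.
\item Any chain map $A\to B$ of odd degree is null-homotopic.
\end{enumerate}
The homotopies can be chosen of degree one more than the maps.
\end{lem}

\begin{proof}
An inclusion map between outer complexes becomes an isomorphism after inverting $U_1U_2$, so it is nonzero on homology by Fact \ref{fact:outer}. These maps have even degree, and any two outer complexes are joined by a zigzag of them. Hence the homologies of all outer complexes lie in degrees of one and the same parity. A chain map of odd degree is therefore zero on homology. A homogeneous quasi-isomorphism must send the unique nonzero class of top degree in $H_*(A)$ to the one in $H_*(B)$. This determines its degree, which is even, and its action on homology.

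It remains to show that a homogeneous chain map $f\colon A\to B$ with $f_*=0$ is null-homotopic. Let $y\in A$ be a homogeneous cycle generating the homology, and let $A^\circ$ be the direct sum of the graded pieces of $A$. The graded $\F[U_1]$-module $\partial A^\circ$ is torsion-free and bounded above, so it has a homogeneous basis. Thus $\partial\colon A^\circ\to\partial A^\circ$ has an $\F[U_1]$-linear section $\sigma$ of degree one, and
\[
A^\circ=\F[U_1]\,y\ \oplus\ \partial A^\circ\ \oplus\ \sigma(\partial A^\circ).
\]
Extend $\sigma$ by zero on the first and third summands, and let $\pi$ be the coefficient of $y$. Both maps are homogeneous, so they extend to $A$. With $\iota\colon R\to A$ given by $\iota(1)=y$, we have
\begin{equation}\label{eq:retract}
\pi\partial=0,\qquad \pi\iota=\id,\qquad d\sigma=\id+\iota\pi .
\end{equation}
Choose a homogeneous $z\in B$ with $f(y)=\partial z$. Then $h(u)=f\sigma(u)+\pi(u)z$ satisfies $dh=f(\id+\iota\pi)+f\iota\pi=f$.
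\end{proof}

By part (1), the edge maps of any $\cC(\delta)$ have the same degrees as those of $\cC(\delta_0)$, so they have total degree $-1$. The same then holds for each term of $\Phi_{12}$, whose degree is one more than that of a composite of two edge maps.

\subsection{The surgery complex as a mapping cone.}

Fix a datum $\delta$, and put
\[
\phi_+=b_+,\qquad \phi_-=Yb_-,\qquad W_+=P_+,\qquad W_-=YP_-+Zb_- .
\]
Thus $\Phi_2=\phi_++\phi_-$. The relations \eqref{eq:relations} give
\begin{equation}\label{eq:dW}
d(Q_\pm b_-)=\Phi_2a_\pm+a_\pm\Phi_2,\qquad dW_\pm=\phi_\pm X+X\phi_\pm .
\end{equation}
For the first identity, use that the $a$'s commute with the $b$'s. In $dW_-$, the term $YXb_-$ occurs twice and cancels.

For $\varepsilon\in\{-,0,+\}$, let $K_\varepsilon=\cone(\Phi_2\colon C_{\varepsilon0}\to C_{\varepsilon+})$, with underlying module $C_{\varepsilon0}\oplus C_{\varepsilon+}$. By \eqref{eq:dW},
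\[
v_\pm=\begin{pmatrix}a_\pm&0\\ Q_\pm b_-&a_\pm\end{pmatrix}\colon K_0\to K_\pm
\qquad\text{and}\qquad
T=\begin{pmatrix}X&0\\ W_++W_-&X\end{pmatrix}\colon K_-\to K_+
\]
are chain maps. The matrix $v_++Tv_-$ has $\Phi_1$ on the diagonal and $\Phi_{12}$ in the lower left corner. Hence
\begin{equation}\label{eq:cone}
\cC(\delta)=\cone(v_++Tv_-\colon K_0\to K_+).
\end{equation}
In particular $\cD^2=0$. Note that $K_0$, $K_\pm$ and $v_\pm$ depend only on $Y$ and $Q_\pm$.

\subsection{Changing one component at a time.}

\begin{prop}\label{prop:one}
Suppose that two surgery data $\delta$ and $\delta'$ have the same $(Y,Q_\pm)$, or the same $(X,P_\pm)$. Then there is an $R$-linear isomorphism of complexes $\cC(\delta)\cong\cC(\delta')$ preserving the $\Spinc$ decomposition and the total grading.
\end{prop}

\begin{proof}
Equations \eqref{eq:relations} and \eqref{eq:Phi} are symmetric under $(a,X,P)\leftrightarrow(b,Y,Q)$, and Lemma \ref{lem:rigid} applies over $R$ to all outer complexes. So it suffices to treat the first case. Then the cones \eqref{eq:cone} for $\delta$ and $\delta'$ differ only in the maps $T$ and $T'$.

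By Lemma \ref{lem:rigid}(1), we can write $X+X'=dh$ on every $A^-_{-\infty,s_2}$, with $s_2$ finite or infinite. For finite $s_2$, consider
\[
W_\pm+W'_\pm+\phi_\pm h+h\phi_\pm\colon\ A^-_{-\infty,s_2}\to A^-_{+\infty,+\infty}.
\]
This is a chain map by \eqref{eq:dW}, and it has the odd degree $\deg(\phi_\pm X)+1$. By Lemma \ref{lem:rigid}(2), it equals $dg_\pm$ for some $g_\pm$. Let $h$ and $g_\pm$ act on the products with the same index shifts as $X$ and $W_\pm$. Then
\[
H=\begin{pmatrix}h&0\\ g_++g_-&h\end{pmatrix}\colon K_-\to K_+
\]
satisfies
\[
dH=\begin{pmatrix}dh&0\\ dg_++dg_-+\Phi_2h+h\Phi_2&dh\end{pmatrix}=T+T'.
\]
Thus $Hv_-$ is a homotopy between $v_++Tv_-$ and $v_++T'v_-$. In other words, the involution
\[
\Psi(u,w)=(u,\ w+Hv_-u),\qquad u\in K_0,\ w\in K_+,
\]
is a chain map from $\cC(\delta)$ to $\cC(\delta')$.

The terms of $Hv_-$ are $ha_-$, $g_\pm a_-$ and $hQ_-b_-$. The first joins the same factors as the edge map $Xa_-$, and its degree is larger by one. The others join the same factors as the composites of two edge maps $\phi_\pm\circ Xa_-$ and $Xa_-\circ\phi_-$, and their degrees are larger by two. So every term preserves the $\Spinc$ structure and has total degree zero.
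\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta=(X,P_\pm;Y,Q_\pm;Z)$ and $\delta'=(X',P'_\pm;Y',Q'_\pm;Z')$ be any two surgery data. The maps $X'Y$ and $YX'$ are homogeneous quasi-isomorphisms from $A^-_{-\infty,-\infty}$ to $A^-_{+\infty,+\infty}$, so Lemma \ref{lem:rigid}(1) gives a homotopy $Z''$ between them. The first relation in \eqref{eq:relations} involves only $(X,P_\pm)$, and the second only $(Y,Q_\pm)$. Hence
\[
\delta''=(X',P'_\pm;\ Y,Q_\pm;\ Z'')
\]
is a surgery datum. Proposition \ref{prop:one} now gives
\[
\cC(\delta)\cong\cC(\delta'')\cong\cC(\delta')
\]
over $R$, preserving the $\Spinc$ decomposition and the total grading.

Taking $\delta'=\delta_0$ proves the assertion about complexes. By Theorem \ref{thm:MO}, we obtain a graded isomorphism $H_*(\cC(\delta))\cong\HF(S^3_\Lambda(L))$ of $R$-modules. On the right, $U_2$ acts as $U_1$. The isomorphism is therefore $S$-linear once $U_2$ is made to act as $U_1$ on the left.
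\end{proof}

\subsection{An explicit choice of the maps.}

Theorem \ref{thm:main} lets us compute with any surgery datum, and one can be read off from \eqref{eq:retract}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Choose $\iota,\pi,\sigma$ as in \eqref{eq:retract} for every outer complex. Define each $X$ and each $Y$ to be $\iota\pi$, where $\pi$ belongs to the source and $\iota$ to the target, and set
\[
P_\pm=\sigma b_\pm X+Xb_\pm\sigma,\qquad Q_\pm=\sigma a_\pm Y+Ya_\pm\sigma,\qquad Z=0 .
\]
Then $XY=\iota\pi=YX$, and
\[
dP_\pm=b_\pm X+Xb_\pm+\iota\pi\,(b_\pm X+Xb_\pm)\,\iota\pi .
\]
By Lemma \ref{lem:rigid}(1), $X$ is homotopic to $D^{-L_1}$, which commutes with $b_\pm$. So $b_\pm X+Xb_\pm$ is homogeneous and zero on homology, and the last term vanishes. The same computation applies to $Q_\pm$. We have thus built a surgery datum from the complexes $A^-_s$ and their inclusion maps alone, and Theorem \ref{thm:main} applies to it for every $\Lambda$.
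\end{proof}

\begin{rem}
The two-bridge hypothesis enters only through Fact \ref{fact:outer}. The proof therefore applies without change to a two-component link whose components are L-space knots, an extension already pointed out in \cite[Section 1.3]{Liu}.
\end{rem}

\end{document}
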